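\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{questions}[theorem]{Questions}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{settingnotation}[theorem]{Setting and Notation}
\newtheorem{notationremarks}[theorem]{Notation and Remarks}
\numberwithin{equation}{section}

\newcommand{\subheading}[1]{\bigskip\noindent{\bf #1}\par\nobreak\medskip}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Z}{\mathbb Z}
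\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Birational extensions with a prescribed completion]
{Noetherian birational extensions\\ with a prescribed completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the completions of the Noetherian local domains that lie between a polynomial ring and its field of fractions. Let $T$ be a complete local ring with coefficient field $k$, of positive depth, dimension $d$ and embedding dimension $e$. For every $n\ge d+e-1$ we construct a Noetherian local domain $A$ with completion $T$ such that
$k[x_1,\dots,x_n]\subseteq A\subseteq k(x_1,\dots,x_n)$.
The ring $A$ is regular away from its maximal ideal. If $T$ has depth at least two, then $A$ is normal, and it is a unique factorization domain when $k$ is infinite. Thus, for these rings, the existence theorems of Lech and Heitmann hold inside a rational function field.

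The construction applies to every function field of large enough dimension with a smooth rational point, and also to polynomial rings over the integers. The bound on $n$ is sharp for $d=1$, and it is within a factor of two of the best bound in terms of $d$ and $e$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Heinzer, Rotthaus and Wiegand open their paper \cite{HRW} with a problem of Judy Sally: describe the rings between a Noetherian integral domain $S$ and its field of fractions $\mathcal Q(S)$. Their examples show that these rings can be far from finitely generated, even if they are Noetherian and $S$ is a polynomial ring. One way to measure the range of possibilities is to pass to completions.

\begin{question}\label{q1}
Let $R$ be a localized polynomial ring over a field or over $\Z$. Which complete local rings are completions of Noetherian local domains that birationally dominate $R$?
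\end{question}

Here $A$ \emph{birationally dominates} $R$ if $R\subseteq A\subseteq\mathcal Q(R)$ and the maximal ideal of $A$ contains that of $R$.

If the field of fractions is unrestricted, the answer is known. Let $T$ be a complete local ring that is not a field. Lech \cite{Le} proved that $T$ is the completion of a Noetherian local domain if and only if $\depth T\ge1$ and no nonzero element of the prime ring is a zerodivisor. Heitmann showed that the domain may be taken to be a unique factorization domain (UFD) if $\depth T\ge2$ \cite{H1}, and he constructed isolated singularities with prescribed completion \cite{H2}. These proofs give no bound on the transcendence degree of the domain.

\begin{question}\label{q2}
Can the domains in the theorems of Lech and Heitmann be found inside a finitely generated field extension of a coefficient field?
\end{question}

Particular completions have been realized by explicit constructions going back to Akizuki \cite{Ak} and Nagata \cite{Na}; see also Ferrand and Raynaud \cite{FR}, Rotthaus \cite{Ro}, Ogoma \cite{Og}, Brodmann and Rotthaus \cite{BR}, Olberding \cite{Ol} and the book \cite{book}. Three bodies of work are closest to ours.

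Heinzer, Rotthaus and Sally \cite{HRS} obtain one-dimensional birational extensions of $R$ from ideals in its generic formal fiber. In higher dimension, the method of \cite{HRW,book} works in the $(y)$-adic completion of $R$ or in a homomorphic image of it. It produces rings $A$ for which $A/yA$ is a homomorphic image of $R$, so one application of it reaches only completions with an algebraic hypersurface section. Nishimura \cite{Ni} obtains many completions defined by polynomial equations, over a coefficient field of infinite transcendence degree. We know of no earlier result that treats arbitrary power series equations inside a fixed function field.

We work in the following setting.

\begin{setting}\label{set}
Let $(V,\n)$ be either a field or a countable normal Noetherian local domain, and let $k:=V/\n$.
\begin{enumerate}
\item Let $B_0$ be an integral domain that is smooth over $V$ of relative dimension $n$. Let $\m_0$ be a maximal ideal of $B_0$ over $\n$ with $B_0/\m_0=k$. Set
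$$R:=(B_0)_{\m_0}\qquad\text{and}\qquad F:=\mathcal Q(R).$$
The main example is $R=V[x_1,\dots,x_n]_{(\n,x_1,\dots,x_n)}$.
\item Let $(T,\m)$ be a complete Noetherian local ring of positive depth, and let $V\to T$ be a flat local homomorphism with $T/\m=k$. Let $d:=\dim T$, and let $e$ be the embedding dimension of $T/\n T$.
\item Assume that $n\ge d+e-1$.
\end{enumerate}
\end{setting}

\begin{theorem}\label{main}
Assume Setting~\ref{set}. There exists a Noetherian local domain $A$ that birationally dominates $R$, has maximal ideal $\m_0A$, and satisfies $\widehat A\cong T$ as $V$-algebras. Moreover, $A$ can be chosen so that:
\begin{enumerate}
\item For every nonmaximal prime $\p$ of $A$, the ring $A_\p$ is normal, and it is regular if $V$ is regular. In particular, $A$ is normal if $\depth T\ge2$.
\item If $V$ is an infinite field and $\depth T\ge2$, then $A$ is a UFD.
\end{enumerate}
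\end{theorem}

A local domain of positive dimension has positive depth, and a local UFD of dimension at least two has depth at least two. Hence we obtain the following answer to Questions~\ref{q1} and~\ref{q2}.

\begin{corollary}\label{char}
Let $T$ be a complete local ring with coefficient field $k$, dimension $d\ge1$ and embedding dimension $e$. Let $n\ge d+e-1$. The following are equivalent:
\begin{enumerate}
\item $T$ has positive depth.
\item $T$ is the completion of a Noetherian local domain.
\item $T$ is the completion of a Noetherian local domain that birationally dominates $k[x_1,\dots,x_n]_{(x_1,\dots,x_n)}$.
\end{enumerate}
If $k$ is infinite and $d\ge2$, the equivalence also holds with ``depth at least two'' in item~1 and ``UFD'' in items~2 and~3.
\end{corollary}

We build $A$ from an increasing sequence of finitely generated subrings of $F$. Each has a map to $T$. These maps are only approximately compatible, but they converge $\m$-adically. To make the limit flat we adjoin solutions of linear equations, as Heitmann does, and this raises the transcendence degree. The new step, Theorem~\ref{solve}, returns us to the field $F$. We impose as many further linear equations as there are free unknowns, and we move the map to $T$ slightly so that they hold. The inequality $n\ge d+e-1$ provides the room for this move.

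Section~\ref{basic} contains the tools for moving a map, and a criterion for flatness. In Section~\ref{exist} we construct $A$ when $V$ is countable. In Section~\ref{other} we complete the proof of Theorem~\ref{main}, give a lower bound for $n$, and describe applications in mixed characteristic.

\section{Basic properties and approximate solutions}\label{basic}

\begin{notationremarks}\label{stable}
Let $T$ be as in Setting~\ref{set}, and let $U:=\Spec T\setminus\{\m\}$. Then $\dim U=d-1$ and $\Ass T\subseteq U$. We write $\kappa(P)$ for the residue field at a prime $P$, and $\varphi^*$ for the map of spectra induced by a homomorphism $\varphi$.

Elements of $T$, matrices over $T$, or homomorphisms to $T$ are \emph{close} if they are congruent modulo a high power of $\m$. A condition is \emph{stable} if, whenever it holds, it also holds for all sufficiently close data. The condition $t\notin P$ is stable by Krull's intersection theorem. The condition that $(t_1,\dots,t_j)T$ contain a power of $\m$ is stable by Nakayama's lemma. Therefore the following are stable:
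\begin{enumerate}
\item a lower bound for the rank of a matrix at a given prime of $T$;
\item a lower bound for the rank of a matrix at all primes in $U$;
\item the condition $\varphi^*(U)\subseteq Y$ on $\varphi:C\to T$, where $C$ is Noetherian and $Y$ is open in $\Spec C$.
\end{enumerate}
\end{notationremarks}

\subheading{Correcting an approximate solution.}

The next lemma is a form of Newton's method, closely related to the results of Elkik \cite{El}. We need a constant that depends only on a fixed linear complex, so we include the proof. We write $f'$ for the Jacobian matrix of a column $f$ of polynomials.

\begin{lemma}\label{newton}
Let $T^a\xrightarrow{J}T^b\xrightarrow{\sigma}T^l$ be a complex whose homology has finite length. There is an integer $c\ge0$ with the following property.

Let $(T',\fa)$ be either $(T,T)$ or $(T[[z_1,\dots,z_s]],(z_1,\dots,z_s)^2)$. Let $f$ be a column of $b$ polynomials in $T[X_1,\dots,X_a]$, and let $S$ be an $l\times b$ matrix over $T[X]$ with $Sf=0$. Suppose that $\alpha\in (T')^a$ and $N>2c$ satisfy
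$$f'(\alpha)\equiv J\ \text{ and }\ S(\alpha)\equiv\sigma\pmod{\m^{c+1}T'},\qquad f(\alpha)\equiv0\pmod{\m^N\fa}.$$
Then $f(\beta)=0$ for some $\beta\equiv\alpha\pmod{\m^{N-c}\fa}$.
\end{lemma}

\begin{proof}
Let $c_1$ be an Artin--Rees constant for both $\ker\sigma\subseteq T^b$ and $\im\sigma\subseteq T^l$. Let $\m^{c_2}$ annihilate the homology, and set $c:=c_1+c_2$.

Suppose that $u\in\m^NT^b$ and $\sigma u\in\m^{N+c+1}T^l$. Then $\sigma u=\sigma u_1$ for some $u_1\in\m^{N+1}T^b$, and
$$u-u_1\in\ker\sigma\cap\m^NT^b\subseteq\m^{N-c_1}\ker\sigma\subseteq\m^{N-c}\im J.$$
Thus $u=J\xi+u_1$ with $\xi\in\m^{N-c}T^a$.

Now take $u:=f(\alpha)$. The entries of $\sigma u=(\sigma-S(\alpha))u$ lie in $\m^{N+c+1}\fa$. Applying the previous paragraph to each coefficient, we get $u=J\xi+u_1$, where $\xi\equiv0$ modulo $\m^{N-c}\fa$ and $u_1\equiv0$ modulo $\m^{N+1}\fa$. Since $2(N-c)\ge N+1$, Taylor's formula gives
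$$f(\alpha-\xi)\equiv u_1+(J-f'(\alpha))\xi\equiv0\pmod{\m^{N+1}\fa}.$$
Since $N-c\ge c+1$, the hypotheses hold for $\alpha-\xi$ and $N+1$. We repeat the argument, and the corrections converge to a solution $\beta$.
\end{proof}

For linear equations we recover a case of Eisenbud's theorem on adic approximations of complexes \cite{Ei}.

\begin{corollary}\label{linear}
With $J,\sigma,c$ as in Lemma~\ref{newton}, let $(J_1,\sigma_1)$ be a complex congruent to $(J,\sigma)$ modulo $\m^{c+1}$. For $N>2c$ we have
$$\ker\sigma_1\cap\m^NT^b\subseteq J_1(\m^{N-c}T^a).$$
In particular, the homology of $(J_1,\sigma_1)$ has finite length.
\end{corollary}

\begin{proof}
For $u$ in the left side, take $f:=J_1X-u$, $S:=\sigma_1$ and $\alpha:=0$.
\end{proof}

\begin{remark}\label{tangent}
Let $C=V[X_1,\dots,X_a]/I$, where $I=(f_1,\dots,f_b)$. Let $S$ be a matrix whose $l$ rows generate the syzygies of the $f_i$. A $V$-homomorphism $\varphi:C\to T$ is given by a point $\alpha\in T^a$ with $f(\alpha)=0$. Differentiating $Sf=0$ shows that
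\begin{equation}\label{tc}
T^a\xrightarrow{\ J:=f'(\alpha)\ }T^b\xrightarrow{\ \sigma:=S(\alpha)\ }T^l
\end{equation}
is a complex. Here $\ker J$ is the dual of $\Omega_{C/V}\otimes_CT$, and $\ker\sigma$ is the dual of $I/I^2\otimes_CT$.

At a point where $C$ is smooth over $V$, the sequence $0\to I/I^2\to C^a\to\Omega_{C/V}\to0$ is split exact. Hence, if $C$ is smooth at every point of $\varphi^*(U)$, the homology of \eqref{tc} has finite length.
\end{remark}

\subheading{Prime avoidance and flatness.}

The idea of choosing $z-\tau$ outside a given set of primes is taken from \cite[Theorem~3.5]{HRW}. We write $U\times\mathbb A^s$ for the preimage of $U$ in $\Spec T[z_1,\dots,z_s]$.

\begin{lemma}\label{avoid}
\begin{enumerate}
\item Consider finitely many primes of $T[z_1,\dots,z_s]$ or $T[[z_1,\dots,z_s]]$, none containing $\m$. For each $i$ and $N\ge1$, there exists $\tau\in\m^N$ such that $z_i-\tau$ lies in none of them.
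\item Consider finitely many closed subsets of $U\times\mathbb A^s$. There exists $\tau\in T^s$ such that, for each of these sets $Z$,
$$\dim\{P\in U\mid (P,z-\tau)\in Z\}\le\dim Z-s.$$
A negative bound means that the set is empty.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $t\in\m^N$ outside all the given primes. For $1\le j<j'$, the element $t^j-t^{j'}$ is a unit multiple of $t^j$. So each prime contains $z_i-t^j$ for at most one $j\ge1$. This proves item~1.

For item~2, choose $z_s-\tau_s$ outside the generic points of all the sets $Z$. Intersecting with $z_s=\tau_s$ lowers the dimension of each nonempty $Z$. Now use induction on $s$.
\end{proof}

For a sequence $y=y_1,\dots,y_r$, let $K_\bullet(y;-)$ denote the Koszul complex and $\partial$ its differential. The following criterion is of the kind used in formal gluing. It plays the role that \cite[Theorem~2.6]{HRW} plays for a single element $y$.

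\begin{lemma}\label{flat}
Let $D\to T$ be a ring homomorphism, and let $y_1,\dots,y_r\in D$. Assume that $K_\bullet(y;D)\to K_\bullet(y;T)$ is a quasi-isomorphism and that each $T[1/y_j]$ is flat over $D$. Then $T$ is flat over $D$.
\end{lemma}

\begin{proof}
We show by descending induction on $j$ that $\Tor_i^D(M,T)=0$ for all $i>0$ and all $D$-modules $M$ annihilated by $y_1,\dots,y_j$. The case $j=0$ is the assertion.

Let $j=r$, and let $E$ be the mapping cone of $D\to T$. Since $K_\bullet(y;D)\otimes_DE$ is exact, we have $K_\bullet(y;M)\otimes_D^{\mathbf L}E=0$. The differential of $K_\bullet(y;M)$ is zero, so $M$ is a direct summand of this complex. Hence $M\otimes^{\mathbf L}_DE=0$, and the required Tor modules vanish.

Let $j<r$ and $t:=y_{j+1}$. The kernel and cokernel of $M\to M[1/t]$ are directed unions of modules having finite filtrations whose factors are annihilated by $y_1,\dots,y_{j+1}$. By induction their positive Tor modules with $T$ vanish. So do those of $M[1/t]$, since $T[1/t]$ is flat. The long exact sequences give the vanishing first for the image of $M$ in $M[1/t]$, and then for $M$.
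\end{proof}

\section{Models and the existence theorem}\label{exist}

\begin{settingnotation}\label{set2}
Assume Setting~\ref{set} with $V$ countable. Then $F$ is countable. We have $\widehat R\cong\widehat V[[t_1,\dots,t_n]]$, the ring $T$ is a homomorphic image of $\widehat V[[t_1,\dots,t_e]]$, and $e\le n$. So we may fix a surjection $\widehat R\to T$ of $\widehat V$-algebras. Let $\varphi_0:B_0\to T$ be its restriction.

Fix generators $y=y_1,\dots,y_r$ of $\m_0$. Also fix $x_1,\dots,x_e\in\m_0$ whose images generate $\m/\n T$.
\end{settingnotation}

\begin{definition}\label{model}
A \emph{model} is a triple $(B,Y,\varphi)$ such that:
\begin{enumerate}
\item $B$ is a finitely generated $V$-algebra with $B_0\subseteq B\subseteq F$;
\item $Y$ is an open subscheme of $\Spec B$ that is smooth over $V$, and $y_1,\dots,y_r$ have no common zero on $Y$;
\item $\varphi:B\to T$ is a $V$-homomorphism, $\varphi\equiv\varphi_0\pmod{\m^2}$ on $B_0$, and $\varphi^*(U)\subseteq Y$.
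\end{enumerate}
\end{definition}

With $Y_0:=\Spec B_0\setminus\{\m_0\}$, the triple $(B_0,Y_0,\varphi_0)$ is a model. Condition~3 is stable. In every model, $Y$ has relative dimension $n$ and $\varphi(y)$ generates $\m$. Moreover, the map $\widehat V[[t_1,\dots,t_e]]\to T$ with $t_i\mapsto\varphi(x_i)$ is surjective, so $\varphi(V[x_1,\dots,x_e])$ is dense in $T$.

\subheading{Moving a model into general position.}

The next theorem is an adic analogue of the homological Kleiman--Bertini theorem \cite{Si}. We write $T_\psi$ for $T$ regarded as a $B$-algebra via $\psi$.

\begin{theorem}\label{trans}
Let $(B,Y,\varphi)$ be a model, and let $I$ be an ideal of $B$. There exist $V$-homomorphisms $\psi:B\to T$ arbitrarily close to $\varphi$ such that $\Tor_1^B(B/I,T_\psi)$ has finite length. This condition on $\psi$ is stable.
\end{theorem}

\begin{proof}
Stability follows from Corollary~\ref{linear}, applied to the first three terms of a free resolution of $B/I$.

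Present $B$ as in Remark~\ref{tangent}, and let $c$ be the constant of Lemma~\ref{newton} for the complex \eqref{tc}. Let $D_1,\dots,D_s$ generate $\m^{c+1}\ker J$. Set $T':=T[[z_1,\dots,z_s]]$ and $\alpha':=\alpha+\sum z_iD_i$. Then $f(\alpha')\equiv0$ modulo $\m^{2c+2}(z)^2$. By Lemma~\ref{newton} there is a $V$-homomorphism $\Phi:B\to T'$ with
$$\Phi(X)\equiv\alpha+\sum z_iD_i\pmod{(z)^2}.$$

\begin{claim}\label{famflat}
For every $P\in U$, the map $B\to T'_{(P,z)}$ is flat.
\end{claim}

\noindent{\it Proof of Claim~\ref{famflat}.}
The ring $B\otimes_VT_P$ is Noetherian and flat over $B$. It is smooth over $T_P$ along the section defined by $\varphi$. Its completion along this section is therefore $T_P[[u_1,\dots,u_n]]$, and $\Phi$ induces a $T_P$-algebra homomorphism
$$T_P[[u_1,\dots,u_n]]\longrightarrow T_P[[z_1,\dots,z_s]].$$
The linear part of this map sends $\omega\in\Omega_{B/V}\otimes_BT_P$ to $\sum D_i(\omega)z_i$. It is split injective, because the $D_i$ generate the dual of this free module. Hence the images of the $u_j$ are part of a system of variables, and the map is flat. Thus $T_P[[z]]$ is flat over $B$. It is faithfully flat over $T'_{(P,z)}$, being its $(z)$-adic completion. The claim follows.

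\medskip
Let $\mathfrak c$ be the annihilator of the finitely generated $T'$-module $\Tor_1^B(B/I,T')$. By Claim~\ref{famflat}, the ideal $\mathfrak c(0)$ of $T$ obtained by setting $z=0$ contains a power of $\m$. So, for all large $N$, the same holds for $\mathfrak c(\tau)$ whenever $\tau_1,\dots,\tau_s\in\m^N$.

By Lemma~\ref{avoid}.1, choose $\tau_1,\dots,\tau_s\in\m^N$ successively so that $z_i-\tau_i$ avoids all the associated primes of
$$T'/(IT'+(z_1-\tau_1,\dots,z_{i-1}-\tau_{i-1}))$$
that do not contain $\m$. Let $\psi$ be $\Phi$ followed by the substitution $z=\tau$. Then $\psi\equiv\varphi$ modulo $\m^N$.

Let $P\in U$ and $\q:=(P,z-\tau)T'$. Then $\Tor_1^B(B/I,T'_\q)=0$, since $\mathfrak c\not\subseteq\q$. The elements $z_i-\tau_i$ form a regular sequence on both $T'_\q$ and $T'_\q/IT'_\q$. If $\Tor_1^B(B/I,M)=0$ and $t$ is regular on both $M$ and $M/IM$, then $\Tor_1^B(B/I,M/tM)=0$. Applying this $s$ times gives $\Tor_1^B(B/I,T_\psi)_P=0$.
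\end{proof}

\subheading{Solving equations without enlarging the field.}

The next theorem is the main step. Claim~\ref{covectors} in its proof is a general position argument of the type used by Eisenbud and Evans \cite{EE}.

\begin{theorem}\label{solve}
Let $(B,Y,\varphi)$ be a model, and let $v\in K_i(y;B)$ be a cycle, where $i\ge0$. Suppose that $\varphi(v)=\partial w_0$ for some $w_0\in K_{i+1}(\varphi(y);T)$. For every $N$ there exist a model $(\widetilde B,\widetilde Y,\widetilde\varphi)$ with $B\subseteq\widetilde B$ and an element $w\in K_{i+1}(y;\widetilde B)$ such that
$$\partial w=v,\qquad \widetilde\varphi|_B\equiv\varphi\pmod{\m^N},\qquad\widetilde\varphi(w)\equiv w_0\pmod{\m^N}.$$
\end{theorem}

\begin{proof}
Let $W$ be a column of indeterminates, one for each basis element of $K_{i+1}$, and set
$$C:=B[W]/(\partial W-v).$$
Extend $\varphi$ to $C$ by $W\mapsto w_0$. Let $Y'$ be the preimage of $Y$ in $\Spec C$.

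The Koszul complex is exact on $Y$. Hence the kernel $\cZ$ of $\partial:K_{i+1}\to K_i$ is a vector bundle on $Y$, say of rank $\rho$. Locally on $Y$, the scheme $Y'$ is a translate of $\cZ$. Thus $Y'$ is smooth over $V$ of relative dimension $n+\rho$, and $\varphi^*(U)\subseteq Y'$.

Write $C=V[X_1,\dots,X_a]/(f)$, where the variables $X_j$ consist of the entries of $W$ and of generators of $B$ that include $x_1,\dots,x_e$. Let $\alpha,S,J,\sigma$ be as in Remark~\ref{tangent}. For each $j$, choose $p_j\in\widehat V[[t_1,\dots,t_e]]$ with $\alpha_j=p_j(\varphi(x))$, and set
$$\omega_j:=dX_j-\sum_{\nu=1}^e\frac{\partial p_j}{\partial t_\nu}(\varphi(x))\,dx_\nu\ \in\ \bigoplus_{\mu=1}^aT\,dX_\mu.$$
The $\omega_j$ together with $dx_1,\dots,dx_e$ generate this free module. So, for $P\in U$, the $\omega_j$ span a subspace of $\Omega_{C/V}\otimes_C\kappa(P)$ of dimension at least
\begin{equation}\label{room}
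n+\rho-e\ \ge\ \rho+d-1.
\end{equation}

\begin{claim}\label{covectors}
There is a $\rho\times a$ matrix $(\lambda_{hj})$ over $T$ such that:
\begin{enumerate}
\item[(a)] For every $P\in U$, the elements $\theta_h:=\sum_j\lambda_{hj}\omega_j$, $1\le h\le\rho$, are linearly independent in $\Omega_{C/V}\otimes_C\kappa(P)$.
\item[(b)] For every $P\in\Ass T$, the $\rho$ linear forms $\sum_{X_j\in W}\lambda_{hj}X_j$ are linearly independent on $\cZ\otimes\kappa(P)$.
\end{enumerate}
\end{claim}

\noindent{\it Proof of Claim~\ref{covectors}.}
We may assume that $\rho\ge1$. Regard the $\lambda_{hj}$ as coordinates on $U\times\mathbb A^{\rho a}$, and let $Z$ be the closed set where the $\theta_h$ are dependent. Among $\rho$-tuples in a vector space of dimension $m\ge\rho$, the dependent ones have codimension $m-\rho+1$. By \eqref{room}, each fiber of $Z\to U$ has dimension at most $\rho a-d$. Hence \cite[Theorem~15.1]{M} gives
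$$\dim Z\le(d-1)+(\rho a-d)<\rho a.$$

Let $P\in\Ass T$. The entries of $W$ span the dual of $\cZ\otimes\kappa(P)$. So (b) holds at $P$ exactly when a certain nonzero polynomial $\delta_P\in(T/P)[\lambda]$ does not vanish; it is a determinant with denominators cleared. Let $d_P$ be the dimension of the closure of $P$ in $U$. The closed subset $Z_P$ of $U\times\mathbb A^{\rho a}$ defined by $P$ and $\delta_P$ has dimension at most $d_P+\rho a-1$.

Apply Lemma~\ref{avoid}.2 to $Z$ and the sets $Z_P$. For the resulting matrix, $Z$ specializes to the empty set, which gives (a). Each $Z_P$ specializes to a closed subset of $U$ of dimension less than $d_P$. This subset cannot contain $P$, which gives (b). The claim is proved.

\medskip
Let $\theta$ be the $\rho\times a$ matrix with rows $\theta_h$. By (a), the map $\theta:\ker J\to T^\rho$ is surjective at every $P\in U$. Together with Remark~\ref{tangent}, this shows that the complex
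\begin{equation}\label{big}
T^a\xrightarrow{\ \binom{J}{\theta}\ }T^b\oplus T^\rho\xrightarrow{\ (\sigma\ \ 0)\ }T^l
\end{equation}
has homology of finite length. Let $c$ be its constant from Lemma~\ref{newton}.

For every $M$, there is a column $G$ of $\rho$ polynomials in $V[X]$, each of degree at most one in $W$, such that
\begin{equation}\label{G}
G(\alpha)\equiv0\quad\text{and}\quad G'(\alpha)\equiv\theta\pmod{\m^M}.
\end{equation}
Indeed, choose polynomials $\tilde p_j,\tilde\lambda_{hj}\in V[t_1,\dots,t_e]$ such that $\tilde p_j$ is close to $p_j$ in $\widehat V[[t]]$ and $\tilde\lambda_{hj}(\varphi(x))$ is close to $\lambda_{hj}$. Set
$$G_h:=\sum_j\tilde\lambda_{hj}(x)\,\bigl(X_j-\tilde p_j(x)\bigr).$$
The factors $X_j-\tilde p_j(x)$ have values close to zero at $\alpha$, and their differentials there are close to $\omega_j$. The product rule gives \eqref{G}.

Let $M$ be large, and let $G$ be any column as in \eqref{G}. Apply Lemma~\ref{newton} to the equations $(f,G)$, the matrix $(S\ \ 0)$ and the complex \eqref{big}. We obtain a solution $\beta\equiv\alpha$ modulo $\m^{M-c}$, and thus a $V$-homomorphism
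$$\psi:C/(G)\longrightarrow T.$$
Let $Y''$ be the closed subscheme of $Y'$ defined by $G$. Let $Y^\circ\subseteq Y$ be the open set where the parts of $G_1,\dots,G_\rho$ that are linear in $W$ form a basis of the dual of $\cZ$. Over $Y^\circ$ the equations $G=0$ have a unique solution in $Y'$. So $Y''\to Y$ is an isomorphism over $Y^\circ$, and we regard $Y^\circ$ as open in $Y''$.

By Notation and Remarks~\ref{stable}, the following hold once $M$ exceeds a bound that is independent of $G$.
\begin{enumerate}
\item[(i)] $\psi^*(U)\subseteq Y''$, because $\varphi^*(U)\subseteq Y'$.
\item[(ii)] $Y''$ is smooth over $V$ at each point of $\psi^*(U)$. Indeed, by (a), the matrix $\binom J\theta$ has rank $a-n$ at every $P\in U$. So the Jacobian matrix of $(f,G)$ at $\beta$ has rank at least $a-n$, while that of $f$ has rank $a-n-\rho$ by (i). Thus the $dG_h$ are independent on the smooth scheme $Y'$ at these points.
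\item[(iii)] $\psi^*(\Ass T)\subseteq Y^\circ$. Indeed, the coefficient of $dX_j$ in $\theta_h$ is $\lambda_{hj}$ for $X_j\in W$. So (b) says that the matrix of $\partial$, stacked on the $W$-columns of $\theta$, has full column rank at each $P\in\Ass T$. This condition is stable.
\end{enumerate}

By (iii), $Y^\circ$ is nonempty. Let $\widetilde Y$ be the connected component of the smooth locus of $Y''$ that contains $Y^\circ$. Since $V$ is normal, $\widetilde Y$ is normal, and so it is integral with function field $F$. Let $\mathfrak k$ be the prime of $C/(G)$ given by its generic point, and set
$$\widetilde B:=(C/(G))/\mathfrak k.$$
Then $B\subseteq\widetilde B\subseteq F$. The ideal $\mathfrak k$ vanishes on $\widetilde Y$, so $\widetilde Y$ is an open subscheme of $\Spec\widetilde B$.

Every $P\in U$ contains a minimal prime of $T$. By (ii) and (iii), it follows that $\psi^*(U)\subseteq\widetilde Y$. In particular, $\psi(\mathfrak k)$ is zero in $T_P$ for every $P\in\Ass T$, and so $\psi(\mathfrak k)=0$. Thus $\psi$ induces a map $\widetilde\varphi:\widetilde B\to T$.

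For $M\ge c+\max(N,2)$, the triple $(\widetilde B,\widetilde Y,\widetilde\varphi)$ is a model, and the image $w$ of $W$ has the required properties. This completes the proof of Theorem~\ref{solve}.
\end{proof}

\subheading{Passing to the limit.}

\begin{theorem}\label{count}
Assume Setting~\ref{set2}. There exist models $(B_j,Y_j,\varphi_j)$, $j\ge0$, with $B_j\subseteq B_{j+1}$, such that the $\varphi_j$ converge to a flat homomorphism
$$\varphi:D:=\bigcup_jB_j\longrightarrow T.$$
The ring $A:=D_{\varphi^{-1}(\m)}$ is Noetherian, birationally dominates $R$, has maximal ideal $\m_0A$ and has completion $T$. For each $j$, the nonmaximal primes of $A$ contract to points of $Y_j$.
\end{theorem}

\begin{proof}
The homology of $K_\bullet(\varphi_0(y);T)$ has finite length. Let $c\ge1$ be a constant as in Corollary~\ref{linear} that serves in every degree of this complex. Consider tasks of two kinds:
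\begin{enumerate}
\item a finite sequence $a_1,\dots,a_m$ in $F$;
\item a pair $(v,N)$, where $v$ is a cycle in some $K_i(y;F)$ and $N>2c$.
\end{enumerate}
There are countably many tasks. List them so that each occurs infinitely often.

Along with the models we choose integers $c+1\le N_0<N_1<\cdots$, and we require that $\varphi_{j+1}\equiv\varphi_j$ modulo $\m^{N_j}$ on $B_j$. At each step we secure at most one stable condition. We take $N_j$ so large that every $V$-homomorphism $B_j\to T$ congruent to $\varphi_j$ modulo $\m^{N_j}$ satisfies Definition~\ref{model}.3 for $Y_j$, together with all the conditions secured so far.

Suppose that the $j^{\rm th}$ task is $a_1,\dots,a_m$ and that these elements lie in $B_j$. Keep $B_j$ and $Y_j$, and use Theorem~\ref{trans} to secure that $\Tor_1^{B_j}(B_j/(a_1,\dots,a_m),T)$ has finite length.

Suppose that the task is $(v,N)$, that $v\in K_i(y;B_j)$, and that $\varphi_j(v)\equiv0$ modulo $\m^N$. By Corollary~\ref{linear}, $\varphi_j(v)=\partial w_0$ for some $w_0\equiv0$ modulo $\m^{N-c}$. Use Theorem~\ref{solve} to obtain the next model and an element $w$ with $\partial w=v$. We secure that the image of $w$ is zero modulo $\m^{N-c}$.

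In all other cases, leave the model unchanged.

The maps converge to a $V$-homomorphism $\varphi:D\to T$, and $\varphi\equiv\varphi_j$ modulo $\m^{N_j}$ on $B_j$. So every secured condition holds for $\varphi$. From now on $T$ is a $D$-algebra via $\varphi$.

\begin{claim}\label{punct}
Each ring $T[1/y_\nu]$ is flat over $D$.
\end{claim}

\noindent{\it Proof of Claim~\ref{punct}.}
Let $I=(a_1,\dots,a_m)D$. The module $\Tor_1^D(D/I,T)$ is the module of syzygies of the $a_i$ over $T$, modulo the submodule generated by the syzygies over $D$. It is therefore a quotient of $\Tor_1^{B_j}(B_j/(a_1,\dots,a_m),T)$ for every $B_j$ that contains the $a_i$. The latter has finite length for some $j$. Hence $\Tor_1^D(D/I,T[1/y_\nu])=0$.

\begin{claim}\label{kos}
The map $K_\bullet(y;D)\to K_\bullet(y;T)$ is a quasi-isomorphism.
\end{claim}

\noindent{\it Proof of Claim~\ref{kos}.}
Let $v\in K_i(y;D)$ be a cycle with $\varphi(v)\equiv0$ modulo $\m^N$, where $N>2c$. Then $\varphi_j(v)\equiv0$ modulo $\m^N$ for all large $j$, so the task $(v,N)$ is carried out. Thus
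\begin{equation}\label{star}
v=\partial w\ \text{ for some }w\in K_{i+1}(y;D)\text{ with }\varphi(w)\equiv0\pmod{\m^{N-c}}.
\end{equation}

For injectivity on homology, let $v$ be a cycle with $\varphi(v)=\partial w_0$. Since $\varphi(D)$ is dense in $T$, we may choose $w_1\in K_{i+1}(y;D)$ with $\varphi(w_1)$ close to $w_0$. By \eqref{star}, $v-\partial w_1$ is a boundary. So $v$ is a boundary.

For surjectivity, let $\zeta\in K_i(y;T)$ be a cycle, and let $N>3c$. Choose $v_1\in K_i(y;D)$ with $\varphi(v_1)\equiv\zeta$ modulo $\m^N$. By \eqref{star}, $\partial v_1=\partial w$ for some $w$ with $\varphi(w)\equiv0$ modulo $\m^{N-c}$; for $i=0$ we take $w=0$. Then $v_1-w$ is a cycle. The cycle $\varphi(v_1-w)-\zeta$ is zero modulo $\m^{N-c}$, and so it is a boundary by Corollary~\ref{linear}. The claim is proved.

\medskip
By Lemma~\ref{flat}, $T$ is flat over $D$. Hence the local homomorphism $A\to T$ is faithfully flat. Every ideal of $A$ is then contracted from $T$, so $A$ is Noetherian. Since $\m_0T=\m$, the maximal ideal of $A$ is $\m_0A$. The residue fields of $A$ and $T$ are both $k$. By flatness their associated graded rings agree, and so $\widehat A=T$.

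By construction, $R\subseteq A\subseteq F$. Finally, every nonmaximal prime of $A$ is the contraction of a prime in $U$, and $\varphi^*$ maps $U$ into each $Y_j$.
\end{proof}

\begin{remark}
By faithful flatness, $A=F\cap T$ inside the total quotient ring of $T$. Thus $A$ is an intersection domain in the sense of \cite{HRW}, and the localizations of the rings $B_j$ approximate it.
\end{remark}

\section{Other results and examples using the construction}\label{other}

\subheading{Unique factorization and uncountable fields.}

We use Bertini's theorem in the following form \cite[Th\'eor\`eme~6.3]{J}. Over an infinite field, a general hyperplane section of a smooth, geometrically irreducible, locally closed subvariety of projective space of dimension at least two is smooth and geometrically irreducible.

\begin{proposition}\label{pic}
In Theorem~\ref{solve}, assume that $V=k$ is an infinite field and that $n\ge3$. Then the new model can be chosen so that $\Pic(Y_{k'})\to\Pic(\widetilde Y_{k'})$ is surjective for every field extension $k'$ of $k$.
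\end{proposition}

\begin{proof}
We use the notation of the proof of Theorem~\ref{solve}. If $\rho=0$, then $\widetilde Y=Y$. So assume that $\rho\ge1$. The scheme $\Spec B_0$ is smooth and connected and has a rational point. Hence it is geometrically irreducible, and so is $Y$.

Let $H\subseteq B$ be the $k$-span of the elements $y_\nu^{M+1}g$, where $1\le\nu\le r$ and $g$ is $1$ or one of the chosen generators of $B$. The linear system $H$ has no base points on $Y$ and embeds $Y$ in a projective space.

Write $G_h=\ell_h+g_h$, with $\ell_h$ a linear form in $W$ and $g_h$ free of $W$. We may add an element of $H$ to $g_h$, or to any coefficient of $\ell_h$, without disturbing \eqref{G}. We make general such additions, in the order $\ell_1,\dots,\ell_\rho,g_1,\dots,g_\rho$.

At each point of $Y$, the allowed forms $\ell_h$ restrict to arbitrary linear forms on the fiber of $\cZ$. A dimension count shows that general $\ell_1,\dots,\ell_{\rho-1}$ are independent on $\cZ$ outside a closed set $\Sigma\subseteq Y$ of codimension at least two. On $Y\setminus\Sigma$, their common kernel is a line bundle $\mathcal N$.

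The allowed forms $\ell_\rho$ give sections of $\mathcal N^{-1}$. The linear system they span embeds $Y\setminus\Sigma$, since it contains the products of $H$ with generating sections. By Bertini's theorem, the zero scheme $\Delta\subseteq Y\setminus\Sigma$ of a general $\ell_\rho$ is smooth and geometrically irreducible of dimension $n-1$. We have $Y^\circ=Y\setminus(\Sigma\cup\Delta)$.

The preimage of $\Sigma$ in $Y'$ has dimension at most $n+\rho-2$. Since $H$ has no base points, for general $g_1,\dots,g_\rho$ the preimage of $\Sigma$ in $Y''$ has dimension at most $n-2$.

Over $Y\setminus\Sigma$, the equations $G_1=\dots=G_{\rho-1}=0$ define a bundle of affine lines. Over $\Delta$, the function $G_\rho$ is constant on these lines, and so it is a function on $\Delta$. For general $g_\rho$, its zero scheme $\Gamma\subseteq\Delta$ is smooth and geometrically irreducible, because $\dim\Delta\ge2$. The scheme-theoretic preimage of $\Delta$ in $Y''$ is a bundle of affine lines over $\Gamma$. Hence it is geometrically integral.

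Thus, apart from a closed set of codimension at least two, the smooth variety $\widetilde Y$ consists of $Y^\circ$ and at most one prime divisor. This divisor is the pullback of $\Delta$. So its class comes from $Y$, and so does every divisor class on $Y^\circ$. Hence $\Pic Y\to\Pic\widetilde Y$ is surjective. The same description holds after extending $k$ to $k'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $V$ is countable, let $A$ be as in Theorem~\ref{count}. Under the hypotheses of item~2 we have $e\ge d\ge2$, and so $n\ge3$. In that case we use Proposition~\ref{pic} at each application of Theorem~\ref{solve}.

Suppose that $V=k$ is an uncountable field. Write $T=k[[t_1,\dots,t_e]]/I$. Choose a countably infinite subfield $k_1$ over which $B_0$ and $\m_0$ are defined, and which contains the coefficients of a finite set of generators of $I$. These generators define a complete local $k_1$-algebra $T_1$. The map $T_1\to T$ is flat with closed fiber $k$. Hence $T_1$ and $T$ have the same dimension, depth and embedding dimension.

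Carry out the construction over $k_1$ to obtain a ring $A_1$ with completion $T_1$. Let $A$ be the localization of $A_1\otimes_{k_1}k$ at the maximal ideal generated by $\m_0$. It lies between $R$ and $F$.

The ring $A$ is the direct limit of the analogous rings for the finitely generated extensions of $k_1$ in $k$. These are Noetherian local rings, the transition maps are flat, and each maximal ideal generates the next. Such a limit is Noetherian \cite[$0_{\rm III}$, 10.3.1.3]{EGA}. Modulo each power of the maximal ideal, $A$ agrees with $T_1\otimes_{k_1}k$, and so $\widehat A\cong T$. In this case we replace each $B_j$ and $Y_j$ by its base change to $k$.

In both cases, $A$ is a localization of $\bigcup B_j$, and the punctured spectrum $U_A$ of $A$ maps into every $Y_j$. For $\p\in U_A$, the ring $A_\p$ is therefore a directed union of local rings of the schemes $Y_j$, with local inclusion maps. These rings are normal, so $A_\p$ is normal. If $V$ is regular, they are regular. A Noetherian direct limit of regular local rings along local homomorphisms is regular \cite[Tag~07DX]{St}. If $\depth A=\depth T\ge2$, Serre's criterion shows that $A$ is normal. This proves item~1.

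For item~2, the ring $A$ is normal of dimension at least two and $U_A$ is regular. So the divisor class group of $A$ is $\Pic U_A$. The scheme $U_A$ is the inverse limit of the schemes $\Spec B_j[1/t]\setminus V(y)$, where $t\in B_j$ is a unit of $A$. A line bundle $\mathcal L$ on $U_A$ descends to one of them \cite[IV, 8.5.2 and 8.5.5]{EGA}. Thus $\mathcal L$ is pulled back from an open subscheme of some $Y_j$, and hence from the smooth variety $Y_j$ itself. By Proposition~\ref{pic}, it is pulled back from $Y_0$, and hence from $\Spec B_0$. Every line bundle on $\Spec B_0$ becomes trivial over the local ring $R$. Therefore $\mathcal L$ is trivial, and $A$ is a UFD.
\end{proof}

\subheading{The number of variables.}

\begin{proposition}\label{lower}
Let $k$ be a field, let $1\le d<e$, and let
$$T:=k[[t_1,\dots,t_e]]/(t_{d+1},\dots,t_e)^2.$$
Suppose that $A$ is a Noetherian local domain containing $k$, with field of fractions $F=k(x_1,\dots,x_n)$, and that $\widehat A\cong T$ as $k$-algebras. Then $n\ge e$.
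\end{proposition}

\begin{proof}
The ideal $P:=(t_{d+1},\dots,t_e)T$ is a minimal prime of $T$, so $P\cap A=(0)$. The partial derivatives induce $k$-derivations $D_1,\dots,D_e:T\to T/P$. Their restrictions to $A$ extend to derivations $F\to\mathcal Q(T/P)$. Choose $a_j\in A$ with $a_j\equiv t_j$ modulo $\m^2$. Then $\det(D_ia_j)$ is a unit of $T/P$. Hence $e\le\dim_F\Omega_{F/k}=n$.
\end{proof}

This ring $T$ is Cohen--Macaulay of dimension $d$ and embedding dimension $e$. So the bound $d+e-1$ is sharp for $d=1$. For $d<e$ it is less than twice the best possible bound in terms of $d$ and $e$.

\subheading{Singular base rings and finitely generated fields.}

\begin{corollary}
Let $k$ be an algebraically closed field. Let $R'$ be the local ring at a closed point, possibly singular, of an $n$-dimensional variety over $k$. Let $T$ be a complete local ring with coefficient field $k$, positive depth, dimension $d$ and embedding dimension $e$. If $n\ge d+e-1$, then $T$ is the completion of a Noetherian local domain that birationally dominates $R'$.
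\end{corollary}

\begin{proof}
Blow up the closed point and normalize. The exceptional locus is a nonempty divisor in a normal variety, so it contains a smooth closed point of that variety. The local ring $R$ at this point birationally dominates $R'$. Apply Theorem~\ref{main} to $R$.
\end{proof}

\begin{corollary}
Let $T$ be a complete local ring whose residue field $k$ is finitely generated over its prime field. If $T$ is the completion of a Noetherian local domain, then $T$ is the completion of one whose field of fractions is finitely generated over its prime field.
\end{corollary}

\begin{proof}
We may assume that $T$ is not a field, and so $\depth T\ge1$. If $T$ contains a field, let $V$ be a coefficient field.

Otherwise $k$ has characteristic $p>0$, and $p$ is a nonzerodivisor in $T$. The field $k$ is finite and separable over some $\mathbb F_p(t_1,\dots,t_m)$. So it is the residue field of a discrete valuation ring $V$ that is a localization of an \'etale $\Z[t_1,\dots,t_m]_{(p)}$-algebra. Hensel's lemma gives a local homomorphism $V\to T$ inducing the identity on $k$. It is flat because $T$ has no $p$-torsion.

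In either case, apply Theorem~\ref{main} to a localized polynomial ring over $V$ in sufficiently many variables.
\end{proof}

\begin{examples}
\begin{enumerate}
\item Let $k$ be any field, and let $T:=k[[t_1,t_2,t_3,t_4]]/(t_1t_2,t_1t_3)$. Then $\depth T=2$, $d=3$ and $e=4$. So $T$ is the completion of a normal Noetherian local domain $A$ with
$$k[x_1,\dots,x_6]\subseteq A\subseteq k(x_1,\dots,x_6).$$
Since $T$ is not equidimensional, $A$ is not universally catenary \cite[Theorem~31.7]{M}. If $k$ is infinite, $A$ may be taken to be a UFD. The first normal Noetherian domain that is not universally catenary is due to Ogoma \cite{Og}; his coefficient field has infinite transcendence degree.

\item Let $V:=\Z_{(p)}$ and $T:=\Z_p[[t_1,t_2,t_3]]/(t_1t_2,t_1t_3)$. Here $\depth T=2$ and $d=e=3$. We obtain a normal Noetherian local domain between $\Z[x_1,\dots,x_5]$ and $\mathbb Q(x_1,\dots,x_5)$ that is not universally catenary.
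\end{enumerate}
\end{examples}

Our results leave two points open.

\begin{questions}
For $d\ge2$, what is the least function of $d$ and $e$ that can replace $d+e-1$ in Corollary~\ref{char}? Does the assertion of Theorem~\ref{main} about unique factorization hold over finite fields and over $\Z_{(p)}$?
\end{questions}

\end{document}
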